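\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rec}{rec}

\title{Optimal uniform bounds for transcendental Brauer groups of singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
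For every sufficiently large $d$, we determine the exact maximal order of the transcendental Brauer group of a singular K3 surface over a number field of degree at most $d$. We do the same for singular abelian surfaces, and for singular K3 surfaces that are geometrically Kummer. The first two maxima agree and are asymptotic to $(4.790\ldots)\,d^2\log\log d$. The third is asymptotic to $(4.569\ldots)\,d^2\log\log d$. We also give an explicit bound of this order that holds in every degree. The results are unconditional and allow complex multiplication by arbitrary orders.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface or an abelian surface over a number field $k$, and put $\Br_1X=\ker(\Br X\to\Br\overline X)$. The transcendental Brauer group
\[B(X):=\Br X/\Br_1X\]
is finite \cite{SZ08}. For a K3 surface, a bound on its order is the main input needed to compute the Brauer--Manin set \cite{KT}. V\'arilly-Alvarado \cite{VA} conjectured that there is such a bound depending only on $[k:\Q]$ and the lattice $\NS\overline X$.

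We consider \emph{singular} surfaces, meaning K3 surfaces of geometric Picard rank $20$ and abelian surfaces of geometric Picard rank $4$. These have complex multiplication (CM) by an imaginary quadratic field $K$. Orr and Skorobogatov \cite{OS} proved ineffectively that $\#B(X)$ is then bounded in terms of $d=[k:\Q]$. For a singular K3 surface that is geometrically Kummer, Balestrieri, Johnson and Newton \cite{BJN} obtained
\begin{equation}\label{eq:BJN}
\#B(X)\le 2^{34}\cdot3^3\cdot\pi^{-2}\cdot M(20)^4\cdot|\disc\NS\overline X|^2\cdot d^4,
\end{equation}
where $M(20)>10^{30}$ is Minkowski's constant. Under the Generalised Riemann Hypothesis they gave a bound of order $d^{12}(\log d)^4$ for all singular K3 surfaces. Valloni \cite{Val1} bounded $\#B(X)$ algorithmically when the CM order is maximal. In that setting Monnet \cite{Mon} deduced explicit bounds, which for singular K3 surfaces have the shape $O_\epsilon(|\Delta_K|^{1+\epsilon}d^{2+\epsilon})$.

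Our aim is to replace \eqref{eq:BJN} by the true maximum. For an imaginary quadratic field $K$ with quadratic character $\chi_K$, put $\Phi_K(c)=c\prod_{p\mid c}(1-\chi_K(p)/p)$, and define
\[a(d)=\max\{c: 3\nmid c,\ \Phi_{\Q(\zeta_3)}(c)\le 3d\},\qquad
b(d)=\max\{c: 2\nmid c,\ \Phi_{\Q(i)}(c)\le 2d\}.\]

\begin{thm*}[Theorem \ref{thm:exact}]
There is an effectively computable $d_0$ such that, for every $d\ge d_0$, the maximum of $\#B(X)$ over number fields of degree at most $d$ is exactly
\begin{enumerate}
\item $a(d)^2$, for singular K3 surfaces that are geometrically Kummer;
\item $2\,b(d)^2$, for all singular K3 surfaces;
\item $2\,b(d)^2$, for singular abelian surfaces.
\end{enumerate}
\end{thm*}

By Lemma \ref{lem:ab} we have $a(d)^2\sim C_3d^2\log\log d$ and $2b(d)^2\sim C_4d^2\log\log d$, where
\[C_3=\frac{2\pi e^\gamma}{\sqrt3}\prod_{p\equiv2\,(3)}(1-p^{-2})=4.569\ldots,\qquad
C_4=\pi e^\gamma\prod_{p\equiv3\,(4)}(1-p^{-2})=4.790\ldots\]
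and $\gamma$ is Euler's constant. The next bound has the optimal order and holds in all degrees.

\begin{thm*}[Theorem \ref{thm:explicit}]
Let $X$ be a singular K3 or abelian surface over a number field $k$ of degree at most $d$. Then
\[\#B(X)\le250\,d^2\,(\log\log(7d)+3).\]
If $k$ does not contain the CM field, then $\#B(X)\le99\,d^2$.
\end{thm*}

\begin{remark}
We have not computed $d_0$, and we do not determine the maxima for $d<d_0$. Some threshold is needed: Proposition \ref{prop:twist} with $K=\Q(\zeta_3)$ and $c=13$ gives $\#B(X)\ge169$ over a quartic field, whereas $2b(4)^2=98$.
\end{remark}

The difference between (1) and (2) comes from a single Brauer class of order $2$. The field $\Q(i)$ beats $\Q(\zeta_3)$ only if such a class can exist while the $2$-adic Galois image is as large as possible. In Section \ref{sec:kum} we show that this never happens on a geometrically Kummer surface. In Section \ref{sec:ex} we show that it does happen on an octic K3 surface with transcendental lattice $\langle6\rangle\oplus\langle6\rangle$.

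The link between $B(X)$ and ring class fields goes back to Newton \cite{New} and is developed in \cite{BJN}. We take from Valloni the use of the norm-one torus to bound degrees \cite{Val1}, and the method of descent in Proposition \ref{prop:descent} \cite{Val2}. Twisted products of CM elliptic curves, as in Proposition \ref{prop:twist}, are studied by Alaa Tawfik and Newton \cite{AN}. The plan of Section \ref{sec:split}, which discards fields of large discriminant and compares Mertens constants for the others, follows the work of Clark and Pollack \cite{CP} on torsion of CM elliptic curves.

\subsection{Notation and terminology}
Number fields are subfields of $\mathbb C$, and $\Gamma_k$ is the absolute Galois group of $k$. For a lattice $L$ we write $L^*$ for the dual, $L(n)$ for $L$ with its form multiplied by $n$, $L_p=L\otimes\Z_p$ and $\widehat L=L\otimes\widehat\Z$. We put $v^2=(v,v)$, and $\disc L$ is the absolute value of the determinant.

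For a singular surface $X$, let $H=\mathrm H^2(X(\mathbb C),\Z(1))$, $N=\NS\overline X$ and $T=N^\perp$. We write $x=x_T+x_N$ for the corresponding orthogonal decomposition. The projection $H\to T^*$ is onto, and $N^*/N\cong T^*/T$. The CM field $K=\Q(\sqrt{-\disc T})$ is the field of Hodge endomorphisms of $T\otimes\Q$. The order that preserves $T$ has discriminant dividing $\disc T$. The $p$-primary part of $B(X)$ is $B_p$. For the Torelli theorem and other standard facts on K3 surfaces, see \cite{Huy}.

We write $\Delta_K$, $h_K$, $\mu_K$ for the discriminant, class number and roots of unity of $K$. Put $w_K=\#\mu_K$, and let $h'_K=h_K/2^{\omega(\Delta_K)-1}$ be the number of squares in the class group. Let $D_p$ be the $p$-part of $|\Delta_K|$ and $\OO_p=\OO_K\otimes\Z_p$. Let $U$ be the norm-one torus of $K$, let $U_p\subset\OO_p^\times$ be the group of elements of norm $1$, and put $\hU=\prod_pU_p$. We regard each $U_p$ as a subgroup of $\hU$. Finally, $\hU(c)$ is the kernel of reduction modulo $c$.

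\section{The Galois action on the transcendental lattice}

By class field theory and Hilbert's Theorem 90, the map $s\mapsto s/\bar s$ on id\`eles induces a surjection
\[\rec:\Gamma_K\to U(\A_f)/U(\Q).\]
Let $U(\A_f)$ act on $H\otimes\A_f$ by multiplication on $T$ and trivially on $N$. With the appropriate normalisation of the Artin map, the main theorem of complex multiplication reads as follows.

\begin{theorem}[Rizov \cite{Riz}; see also \cite{Val1}]\label{thm:CM}
Let $X/\overline\Q$ be a singular K3 surface, let $\tau\in\Gamma_K$, and let $u\in U(\A_f)$ represent $\rec(\tau)$. Then
\[\tau_*\circ u^{-1}:\mathrm H^2(X,\A_f(1))\to\mathrm H^2({}^\tau X,\A_f(1))\]
is induced by a rational Hodge isometry.
\end{theorem}

Now let $X$ be defined over $k$. The Hodge isometries of $T\otimes\Q$ form the group $U(\Q)$. Hence $\Gamma_{kK}$ acts on $\widehat T$ through a character $\rho:\Gamma_{kK}\to\hU$ that lifts $\rec$. The same holds for a singular abelian surface $A$, because $T(\Kum A)=T(A)(2)$ compatibly with the Galois action.

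Put $G=\rho(\Gamma_{kK})$. The group $U(\Q)G$ has index at most $[kK:K]$ in $U(\A_f)$. The map $\fb\mapsto\fb/\bar\fb$ on ideals shows that $U(\Q)\hU$ has index $h'_K$, and $U(\Q)\cap\hU=\mu_K$. Therefore
\begin{equation}\label{eq:index}
h'_K\,[\hU:G]\le w_K\,[kK:K].
\end{equation}
Conjugation by an element of $\Gamma_k\setminus\Gamma_{kK}$ inverts $\rec$. Since $G$ is open, such an element does not commute with $G$ on $T_p$, so
\begin{equation}\label{eq:det}
\text{every element of $\Gamma_k\setminus\Gamma_{kK}$ has determinant $-1$ on $T_p$.}
\end{equation}

We identify $\Br\overline X=(H/N)\otimes\Q/\Z$ with $(T\otimes\Q)/T^*$.

\begin{lemma}\label{lem:lift}
Every element of $B_p$ is the class of $x_T$ for some $x\in H\otimes\Q_p$ that is fixed by $\Gamma_k$ modulo $H_p$. If $X$ is a K3 surface and $k$ is totally imaginary, then every such class lies in $B_p$.
\end{lemma}

\begin{proof}
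The Kummer sequence shows that $\mathrm H^2(X,\mu_n)$ maps onto $(\Br X)[n]$, and we have $\mathrm H^2(\overline X,\mu_n)=H/nH$. This proves the first claim. In the second situation $\mathrm H^1(\overline X,\mu_n)$ and $\mathrm H^3(k,\mu_n)$ vanish. The Hochschild--Serre spectral sequence then shows that $\mathrm H^2(X,\mu_n)$ maps onto $(H/nH)^{\Gamma_k}$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X/\overline\Q$ be a singular K3 surface and let $k\supset K$ be a number field. Let $\tilde\rho:\Gamma_k\to\mathrm O(\widehat H)$ be a continuous homomorphism that preserves $N$, fixes an ample class, and acts on $\widehat T$ through a lift of $\rec$. Then $X$ has a model over $k$ with Galois representation $\tilde\rho$.
\end{proposition}

\begin{proof}
For $\tau\in\Gamma_k$, the map $\tau_*\circ\tilde\rho(\tau)^{-1}$ is a rational Hodge isometry by Theorem \ref{thm:CM}. It is integral and takes an ample class to an ample class. By the Torelli theorem it comes from a unique isomorphism $f_\tau:X\to{}^\tau X$. The identity $f_{\sigma\tau}={}^\sigma f_\tau\circ f_\sigma$ holds on cohomology, and hence holds.

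The representation attached to any model of $X$ over a number field agrees with $\tilde\rho$ on an open subgroup. Indeed, both have finite image on $N$, and two lifts of $\rec$ differ by a character with values in $\mu_K$. Thus $(f_\tau)$ is a continuous descent datum. The resulting model has representation $\tau\mapsto f_{\tau*}^{-1}\tau_*=\tilde\rho(\tau)$.
\end{proof}

\section{The transcendental part of the Brauer group at each prime}

Let $X/k$ be a singular surface. Let $G_p$ be the projection of $G$ to $U_p$, and let $\fa_p\subset\OO_p$ be the ideal generated by the $u-1$ with $u\in G_p$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item There is $u\in G_p$ with $\fa_p=(u-1)$. The group $B_p$ is contained in $(u-1)^{-1}T_p^*/T_p^*$, which has order $\Nm\fa_p$.
\item If $p\nmid\Delta_K$, then $\fa_p=(p^j)$ for some $j\ge0$, and $[U_p:G_p]\ge\Phi_K(p^j)$.
\item If $p\mid\Delta_K$, then $\Nm\fa_p=D_p/p$ or $\Nm\fa_p\le\frac14D_p\,[U_p:G_p]^2$.
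\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar u-1=-\bar u(u-1)$, the ideals $(u-1)$ are stable under conjugation. They are therefore totally ordered, and (1) follows.

Write $\OO_p=\Z_p[\omega]$. The map $z\mapsto z/\bar z$ identifies $\OO_p^\times/\Z_p^\times$ with a subgroup $U_p'$ of $U_p$, whose index is the ramification index of $p$. For a unit $z=z_0+z_1\omega$, the element $z/\bar z-1$ generates the ideal $(z_1\sqrt{\Delta_K})$. So the elements of $U_p'$ congruent to $1$ modulo $p^j\sqrt{\Delta_K}$ form a subgroup of index
\[[\OO_p^\times:(\Z_p+p^j\OO_p)^\times]=\Phi_K(p^j).\]
This gives (2). It also gives the second alternative in (3) when $G_p\subset U_p'$. Otherwise $G_p$ contains $\varpi/\bar\varpi$ for a uniformiser $\varpi$. Then $\fa_p=(\sqrt{\Delta_K}/\varpi)$, which has norm $D_p/p$.
\end{proof}

If $\fa_p\ne\OO_p$, then $G_p$ is a pro-$p$ group. Call $p$ \emph{full} if $\fa_p\neq\OO_p$, $\#B_p=\Nm\fa_p$ and $G_p\subset G$.

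\begin{lemma}\label{lem:full}
If a prime $p\ge11$ is full, then $p\nmid\Delta_K$ and $K\subset k$.
\end{lemma}

\begin{proof}
Choose $\tau\in\Gamma_{kK}$ such that $u=\rho(\tau)$ lies in the subgroup $G_p$ and $\fa_p=(u-1)$. Replacing $\tau$ by a power prime to $p$, we may assume that its action $\nu$ on $N$ has $p$-power order. Let $M$ be the orthogonal complement of $N^\nu$ in $N$. It has rank at most $19$, since $\nu$ fixes an ample class. Thus $M$ is zero or a $\Z[\zeta_p]$-module of rank one. For abelian surfaces it is zero.

Let $M'$ be the image of $N$ under the surjection $N^*\to M^*$. The group $M^*/M'$ is a quotient of $N^*/N$, so it is generated by two elements. Since $(\nu-1)M'\subset M$, we have $[M':M]\le p$. Hence $M_p^*/M_p\cong\Z_p[\zeta_p]/(1-\zeta_p)^e$ is generated as a group by three elements. It follows that $e\le3$, and so $pM_p^*\subset M_p$.

Let $y\in T_p^*$. By fullness and Lemma \ref{lem:lift}, there is $x$ with $x_T=(u-1)^{-1}y$ and
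\begin{equation}\label{eq:y}
(\tau-1)x=y+(\nu-1)x_N\in H_p.
\end{equation}
The second summand lies in $M_p^*$, so $py\in T_p$. Thus $T_p^*/T_p$ is a non-degenerate quadratic space of dimension at most $2$ over $\mathbf F_p$. Its orthogonal group has order prime to $p$. So $\tau$ acts trivially on $T^*/T\cong N^*/N$. For a K3 surface, the Torelli theorem now shows that $\nu$ comes from a symplectic automorphism. Such an automorphism of finite order has order at most $8$ \cite{Nik1}. Hence $\nu=1$ in all cases, and \eqref{eq:y} gives $T_p^*=T_p$.

It follows that $p\nmid\Delta_K$ and that $T_p$ is an $\OO_p$-module. By fullness $B_p\supset p^{-1}T_p/T_p$, so $\Gamma_k$ acts trivially on $T/pT$. Now \eqref{eq:det} gives $K\subset k$.
\end{proof}

Let $n_p$ be the product of $[U_p:G_p]$ and the $p$-part of $[\prod_qG_q:G]$. Then $\prod_pn_p=[\hU:G]$. Put $\varepsilon_p=\#B_p/n_p^2$. By \eqref{eq:index},
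\begin{equation}\label{eq:prod}
\#B(X)\le\Bigl(\frac{w_K\,[kK:K]}{h_K'}\Bigr)^2\prod_p\varepsilon_p.
\end{equation}
For $p\mid\Delta_K$, define $\theta_2=D_2/2$, $\theta_5=5/4$, $\theta_7=7/4$, and $\theta_p=1$ otherwise. Put $\theta_K=\prod_{p\mid\Delta_K}\theta_p$.

\begin{proposition}\label{prop:eps}
We have $\varepsilon_p\le1$ if $p$ is inert and $\varepsilon_p\le\theta_p$ if $p$ is ramified. If $p$ is split and $\varepsilon_p>1$, then $\varepsilon_p\le(1-1/p)^{-2}$ and $n_p\ge p-1$. If $K\not\subset k$, then $\varepsilon_p\le1$ for all $p\ge11$.
\end{proposition}

\begin{proof}
We may assume $\fa_p\ne\OO_p$, since otherwise $B_p=0$. We have $\varepsilon_p\le\Nm\fa_p/[U_p:G_p]^2$. If $p$ is not full, this bound improves by a factor $p$: either $\#B_p<\Nm\fa_p$, or the pro-$p$ group $G_p$ has non-trivial image in $(\prod_qG_q)/G$. Now apply Lemmas \ref{lem:local} and \ref{lem:full}.
\end{proof}

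Let $\Pi_K(d)$ be the maximum of $\prod_{p\in\Sigma}(1-1/p)^{-2}$ over sets $\Sigma$ of split primes with $\prod_{p\in\Sigma}(p-1)\le3d$. If $K\subset k$ and $[k:\Q]\le d$, then \eqref{eq:index}, \eqref{eq:prod} and Proposition \ref{prop:eps} give
\begin{equation}\label{eq:main}
\#B(X)\le\frac{w_K^2d^2}{4h_K'^2}\,\Pi_K(d)\prod_{p\mid\Delta_K}\varepsilon_p\le\frac{w_K^2\theta_K}{4h_K'^2}\,d^2\,\Pi_K(d).
\end{equation}

\section{Bounds on products over split primes}\label{sec:split}

Put $\ell(d)=\log\log(7d)+3$. We first need an estimate that is uniform in $K$.

\begin{lemma}\label{lem:uniform}
We have $\Pi_K(d)\le57\,h'_K\,\ell(d)/w_K$. If $q$ is an odd prime dividing $\Delta_K$, then also $\Pi_K(d)\le57\,h_K'\,(1+\ell(d)/\sqrt q)$.
\end{lemma}

\begin{proof}
Consider the ideals $\fb\subset\OO_K$ coprime to $\bar\fb$, and let $J(x)$ count those of norm at most $x$. The ideals $\fb/\bar\fb$ are distinct, have norm $1$, and lie in $h_K'$ classes. Fix an ideal $\mathfrak c$ of norm $1$ in one of these classes. Each $\fb$ belonging to that class gives $w_K$ points $z\in K$ of the unit circle with $\fb/\bar\fb=z\mathfrak c$. If $z\ne z'$ come from $\fb,\fb'$, then $z/z'-1\in(\bar\fb\fb')^{-1}$, so $|z-z'|\ge1/x$. Moreover $z,z'\equiv\pm1$ modulo the prime above $q$, and if the signs agree then $|z-z'|\ge\sqrt q/x$. Hence
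\begin{equation}\label{eq:J}
J(x)\le2\pi h'_Kx/w_K,\qquad J(x)\le h_K'(1+2\pi x/\sqrt q).
\end{equation}

Let $\Sigma$ attain $\Pi_K(d)$ and put $y=2\log(7d)$. Then $\sum_{p\in\Sigma}\log p\le\log(18d^2)\le y-1$. We have $\sum_{p\le y}\frac{\log p}p<\log y$ by \cite{RS}, and $\sum_p\frac{\log p}{p(p-1)}<0.8$. Separating the primes at $y$ gives
\[\sum_{p\in\Sigma}\frac{\log p}{p-1}\le\log y+1.8\le\ell(d)-\tfrac12.\]
Take $s=1+1/(2\ell(d)-1)$. By the mean value theorem, replacing $p^{-1}$ by $p^{-s}$ lowers $\log\Pi_K(d)$ by at most $2(s-1)(\ell(d)-\frac12)=1$. Therefore
\[\Pi_K(d)\le e\,\zeta(2)\prod_{p\text{ split}}\frac{1+p^{-s}}{1-p^{-s}}=e\,\zeta(2)\,s\int_1^\infty J(x)\,x^{-s-1}\,dx.\]
Insert \eqref{eq:J}, and use $s/(s-1)=2\ell(d)$ and $4\pi e\zeta(2)<57$.
\end{proof}

In the rest of this section $K$ is fixed, so all the asymptotic estimates are effective. Put $P_K=\prod_{p\text{ inert}}(1-p^{-2})$. Mertens' theorem and the Euler product for $L(1,\chi_K)$ give
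\begin{equation}\label{eq:mertens}
\prod_{p\le y,\ p\text{ split}}(1-1/p)^{-2}\sim m_K\log y,\qquad m_K=e^\gamma L(1,\chi_K)P_K\prod_{p\mid\Delta_K}(1-1/p).
\end{equation}
An admissible set $\Sigma$ has $O(\log d)$ elements, and the first $O(\log d)$ split primes are at most $(\log d)^{1+o(1)}$. Hence
\begin{equation}\label{eq:fixed}
\Pi_K(d)\le(m_K+o(1))\log\log d.
\end{equation}
In view of \eqref{eq:main}, we put $C_K=w_K^2\theta_Km_K/(4h_K'^2)$.

\begin{lemma}\label{lem:const}
We have $C_{\Q(\zeta_3)}=C_3$ and $C_{\Q(i)}=C_4$. For every other $K$ we have $C_K<4.5$.
\end{lemma}

\begin{proof}
The class number formula gives
\[C_K=\pi e^\gamma\,\frac{w_KP_K}{4h'_K}\prod_{p\mid\Delta_K}\beta_p,\qquad\beta_p=\frac{2\theta_p(1-1/p)}{\sqrt{D_p}}.\]
Here $\beta_2$ is $1$ or $\sqrt2$ according as $D_2$ is $4$ or $8$. Also $\beta_3=4/(3\sqrt3)$, $\beta_7=3/\sqrt7$, and $\beta_p<1$ for all odd $p\ne7$. The two equalities follow. If $w_K=2$, then $C_K\le3\pi e^\gamma/\sqrt{14}=4.486\ldots$.
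\end{proof}

\begin{lemma}\label{lem:ab}
We have $a(d)^2\sim C_3d^2\log\log d$ and $2b(d)^2\sim C_4d^2\log\log d$. For large $d$, both $a(d)$ and $b(d)$ are prime to $6$, and $65\mid b(d)$.
\end{lemma}

\begin{proof}
Let $K$ be $\Q(\zeta_3)$ or $\Q(i)$. We are maximising $c$ subject to $\gcd(c,\Delta_K)=1$ and $\Phi_K(c)\le w_Kd/2$. By \eqref{eq:fixed},
\begin{equation}\label{eq:c}
c^2=\Phi_K(c)^2\prod_{p\mid c}(1-\chi_K(p)/p)^{-2}\le(\tfrac14w_K^2m_K+o(1))\,d^2\log\log d.
\end{equation}
Let $c_0\le d^{0.7}$ be the product of the split primes up to $\frac12\log d$. Let $q$ be the largest split prime with $\Phi_K(c_0)(q-1)\le w_Kd/2$. The prime number theorem in progressions gives $\Phi_K(c_0q)\sim w_Kd/2$. By \eqref{eq:mertens}, the choice $c=c_0q$ attains \eqref{eq:c} asymptotically.

The constant in \eqref{eq:c} drops by the factor $(1+1/p)^{-2}$ if $c$ is divisible by a given inert prime $p$. It drops by the factor $(1-1/p)^2$ if $c$ is prime to a given split prime $p$, as one sees by applying \eqref{eq:fixed} to $\Pi_K(pd)$. This proves the last assertion.
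\end{proof}

\section{The $2$-primary part for Kummer surfaces with CM by $\Q(i)$}\label{sec:kum}

For a finite group $F$ of symplectic automorphisms of a complex K3 surface, let $\Omega_F=(H^F)^\perp$. We use the following facts from \cite{Nik1,GS}.
\begin{itemize}
\item If $F\cong\Z/2$, then $\Omega_F\cong E_8(-2)$, and $F$ has $8$ fixed points.
\item If $F\cong\Z/4$, then $\Omega_F$ has rank $14$ and discriminant group $(\Z/2)^2\times(\Z/4)^4$, and $F$ has $4$ fixed points.
\item If $F\cong(\Z/2)^2$, then $\Omega_F$ has rank $12$ and discriminant group $(\Z/2)^6\times(\Z/4)^2$.
\end{itemize}
Let $D_6^*=\Z^6+\Z\cdot(\frac12,\dots,\frac12)$ with the standard form. The lattice $R$ in the next lemma is also studied in \cite{Pir}.

\begin{lemma}\label{lem:sympl}
Let $F$ be as above, with $\#F\le4$.
\begin{enumerate}
\item $\mathrm H^1(F,H)=0$.
\item If $\#F=4$, the bilinear form on $H^F/2H^F$ has rank $2$.
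\item If $F=\langle s\rangle$ has order $4$, then $R=\{v\in H:sv=-v\}$ is isometric to $D_6^*(-4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from the list, since $H^F$ and $\Omega_F$ have isomorphic discriminant groups. If $F=\langle s\rangle$, then $\mathrm H^1(F,H)=\Omega_F/(s-1)\Omega_F^*$ has order $\det(1-s\mid\Omega_F)/\disc\Omega_F$. This equals $2^8/2^8$ for order $2$ and $2^6\cdot2^4/2^{10}$ for order $4$. So (1) holds for cyclic groups.

Now let $\#F=4$. Choose an involution $n\in F$ and $s\in F\setminus\langle n\rangle$. Let $R$ be the kernel of $s+1$ on $H^n$, let $r$ be its rank, and let $m=\#\mathrm H^1(F,H)$. Inflation--restriction gives $m=[R:(s-1)H^n]$. Hence
\[[H^n:H^F\oplus R]=[(s-1)H^n:2R]=2^r/m,\]
and comparing discriminants gives $\disc R=2^{2r-2}/m^2$. If $F\cong(\Z/2)^2$, then $r=4$ and $R\subset E_8(-2)$. An even definite lattice of rank $4$ has discriminant at least $4$, so $\disc R\ge64$. Thus $m=1$, which completes (1).

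If $F$ is cyclic, then $r=6$ and $\disc R=2^{10}$. Let $Y$ be the minimal resolution of the quotient by $n$. Then $s$ induces a symplectic involution of $Y$. It preserves four exceptional curves and interchanges the others in pairs, say $C_1\leftrightarrow C_1'$ and $C_2\leftrightarrow C_2'$. In its anti-invariant lattice $E_8(-2)$, the classes $C_j-C_j'$ correspond to two orthogonal roots of $E_8$. The projection of $E_8$ to the orthogonal complement of two such roots is $D_6^*$. Pull-back $\mathrm H^2(Y,\Z)\to H$ kills the exceptional curves and doubles the form on their orthogonal complement. So $R$ contains $D_6^*(-4)$. This lattice has discriminant $2^{10}$, so it equals $R$.
\end{proof}

\begin{proposition}\label{prop:kum}
Let $X/k$ be a singular K3 surface with $K=\Q(i)$ that is geometrically Kummer. If $U_2\subset G$, then $B_2=0$.
\end{proposition}

\begin{proof}
The lattice $T_2$ is stable under $i\in U_2$, so $T_2=\Z_2[i]\,t$ for some $t$. Write $t^2\in2^m\Z_2^\times$, so that $T_2^*=2^{-m}T_2$. Since $\overline X$ is Kummer, $T(\frac12)$ is even, and so $m\ge2$.

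Consider the group of isometries of $\widehat H$ induced by $\rho^{-1}(U_2)$, and let $P$ be a Sylow pro-$2$ subgroup of it. Then $P$ maps onto $U_2$. Choose $g,\tau\in P$ lying over $i$ and
\[u=(1+2^{m-1}i)/(1-2^{m-1}i)\]
respectively. We have $(u-1)=(2^m)$, so $u$ acts trivially on $T^*/T$ and preserves $\widehat H$. Put $s=u^{-1}\tau$, and let $S$ be generated by $s^2$ and $\ker(P\to U_2)$. By the Torelli theorem, $\langle S,s\rangle$ is a finite $2$-group of symplectic automorphisms of $\overline X$. Since $U_2$ is abelian, $g$ and $s$ normalise $S$ and commute modulo $S$.

Suppose that $B_2\ne0$. By Lemma \ref{lem:lift} there is $x\in H\otimes\Q_2$, fixed by $P$ modulo $H_2$, with $x_T\notin T_2^*$. Put $\lambda=(g-1)x\in H_2$. Then $x_T$ generates $(1+i)^{-1}T_2^*$ and $\lambda_T$ generates $T_2^*$ over $\Z_2[i]$. It follows that
\[sx\equiv u^{-1}x\equiv x+z\pmod{H_2},\qquad z=\tfrac12(t+it)\notin H_2.\]
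So $S$ fixes $x$ modulo $H_2$, and $s\notin S$. These statements remain true if we change $x$ by an element of $H_2$.

\smallskip\noindent\textbf{Step 1: $\#S\le2$.}
Otherwise $S$ has a subgroup $F$ of order $4$ normalised by $g$, because $g$ acts on $S$ with $2$-power order. By Lemma \ref{lem:sympl}(1) we may assume that $F$ fixes $x$. Then $t,it,\lambda,g\lambda$ lie in $H_2^F$. Modulo $2$, the form vanishes on the span of the first two vectors and pairs them perfectly with the last two. So their Gram matrix is invertible modulo $2$. This contradicts Lemma \ref{lem:sympl}(2).

\smallskip\noindent\textbf{Step 2: two congruences.}
By Lemma \ref{lem:sympl}(1) we may assume that $S$ fixes $x$. On $H_2^S$, the isometry $s$ is an involution that commutes with $g$. Write $(s-1)x=z+\mu$ with $\mu\in H_2$, and put
\[r=2(s-1)x,\qquad r'=(s-1)\lambda=\tfrac12(g-1)r.\]
Both vectors lie in $H_2$ and are negated by $s$. In particular $r\perp z$, so $\mu^2=r^2/4+z^2$. Now $\mu^2$ is even, and $z^2=t^2/2$ is even because $m\ge2$. Hence
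\begin{equation}\label{eq:r}
r^2\equiv0\pmod8.
\end{equation}
Since $s$ is self-adjoint on $H_2^S$, we have $(gx,(s-1)x)=(g^{-1}x,(s-1)x)$. Therefore
\[(\lambda,r')=\bigl((2-g-g^{-1})x,(s-1)x\bigr)=2(g^{-1}\lambda,z+\mu)\equiv(g^{-1}\lambda,t+it)\pmod2.\]
The last pairing is odd, because $g^{-1}\lambda_T$ generates $T_2^*$. As $r'^2=-2(\lambda,r')$, we obtain
\begin{equation}\label{eq:rr}
r'^2\equiv2\pmod4.
\end{equation}

\smallskip\noindent\textbf{Step 3: the contradiction.}
All norms in $E_8(-2)$ are divisible by $4$. So \eqref{eq:rr} shows that $s$ is not an involution of $\overline X$, and by Step 1 it has order $4$. By Lemma \ref{lem:sympl}(3), $r$ and $r'$ lie in $R_2$, where $R=D_6^*(-4)$. The isometry $g$ preserves $R$ and its minimal vectors, so it acts as a signed permutation of the six coordinates.

A vector of $R_2$ has norm $0$ modulo $4$ if its coordinates lie in $\Z_2$, and norm $2$ modulo $4$ otherwise. By \eqref{eq:r}, we have $r\in\Z_2^6$, and $r$ has an even number of odd coordinates. By \eqref{eq:rr}, every coordinate of $gr-r=2r'$ is odd. Thus $g$ interchanges the positions of the odd and the even coordinates of $r$. So exactly three coordinates of $r$ are odd, a contradiction.
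\end{proof}

\section{Surfaces with large transcendental Brauer groups}\label{sec:ex}

In this section $K$ is $\Q(\zeta_3)$ or $\Q(i)$, so that $U(\A_f)/U(\Q)=\hU/\mu_K$. For $c>1$ prime to $6$, let $k_c$ be the extension of $K$ cut out by $\Gamma_K\to\hU/\mu_K\hU(c)$. Then
\begin{equation}\label{eq:kc}
[k_c:\Q]=2\,\Phi_K(c)/w_K.
\end{equation}

\begin{proposition}\label{prop:twist}
There are elliptic curves $E,E'$ over $k_c$ with CM by $\OO_K$ such that $B(E\times E')$ and $B(\Kum(E\times E'))$ both contain $(\Z/c)^2$. If $K=\Q(i)$, then $B(E\times E')$ also has an element of order $2$.
\end{proposition}

\begin{proof}
Let $E$ be $y^2=x^3+1$ or $y^2=x^3-x$, according to $K$. For the surface $E\times E$, the group $\Gamma_{k_c}$ acts on $T/cT$ through a character with values in $\mu_K$. The automorphism group $\mu_K$ of the second factor acts faithfully on $T$ by scalars. So there is a twist $E'$ of $E$ such that $\Gamma_{k_c}$ acts trivially on $T/cT$ for $A=E\times E'$. The same then holds for $\Kum A$, whose transcendental lattice has discriminant $4|\Delta_K|$, prime to $c$. Lemma \ref{lem:lift}, applied to $c^{-1}T$, gives $(\Z/c)^2\subset B(\Kum A)$. Moreover $B(\Kum A)$ embeds in $B(A)$ \cite[Theorem 2.4]{SZ12}.

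By \cite[Proposition 3.3]{SZ12}, the group $B(A)$ contains
\[\Hom_{\Gamma_{k_c}}(E[2],E'[2])\big/\bigl(\Hom(\overline E,\overline{E'})/2\bigr)^{\Gamma_{k_c}}.\]
Let $K=\Q(i)$. The Galois action is trivial on $E[2]$ and on $E'[1+i]$. Take a homomorphism $E[2]\to E'[1+i]$ that is non-zero on $E[1+i]$. It is Galois-equivariant but not $\Z[i]$-linear, so it gives an element of order $2$.
\end{proof}

To obtain such an element on a K3 surface, we construct the surface from its cohomology lattice. Let $L_0$ be the orthogonal sum of the following lattices, where $j$ runs over $0,1,2$:
\begin{itemize}
\item $T=\Z t_1\oplus\Z t_2$, with orthogonal basis vectors of norm $6$;
\item the lattice with orthogonal basis $r_j,r_j'$, all of norm $-4$;
\item three planes $\Z f_j\oplus\Z f_j'$, with Gram matrix $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$ for $j=0$ and $\left(\begin{smallmatrix}-8&-4\\-4&-8\end{smallmatrix}\right)$ for $j=1,2$.
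\end{itemize}
Let $i$ act on $T$ by $t_1\mapsto t_2\mapsto-t_1$. Define commuting isometries $g,h$ of order $4$ of $T^\perp$ by
\begin{align*}
g:\quad&r_j\mapsto r_j'\mapsto-r_j,\qquad f_j\leftrightarrow f_j';\\
h:\quad&r_0\mapsto r_0,\quad r_0'\mapsto r_0',\quad r_1\leftrightarrow r_2,\quad r_1'\leftrightarrow r_2',\\
&f_0\leftrightarrow f_0',\quad f_1\mapsto f_2'\mapsto-f_1,\quad f_1'\mapsto f_2\mapsto-f_1'.
\end{align*}
Both fix the vector $e=f_0+f_0'$, which has norm $8$. Let $L$ be generated by $L_0$ and
\begin{gather*}
\phi_0=\tfrac12(f_0+r_1+r_2'),\quad\phi_1=\tfrac12(f_1+r_0+r_2),\quad\phi_2=\tfrac12(f_2+r_0'+r_1'),\quad\phi_j'=g\phi_j,\\
\lambda_1=\tfrac12t_1+\tfrac14\textstyle\sum_j(r_j'+r_j),\qquad\lambda_2=\tfrac12t_2+\tfrac14\sum_j(r_j'-r_j),\\
\eta_1=\tfrac13(t_1+f_1+f_1'),\qquad\eta_2=\tfrac13(t_2+f_2+f_2').
\end{gather*}
These vectors have even norms and pair integrally with each other and with $L_0$. We have $\disc L_0=2^{26}3^4$ and $[L:L_0]=2^93^2$. So $L$ is an even lattice of signature $(3,11)$ and discriminant $2^8$, in which $T$ is primitive. It contains
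\[\kappa=\tfrac12\textstyle\sum_jf_j=\sum_j\phi_j-2\lambda_1+t_1\qquad\text{and}\qquad\kappa'=\tfrac12\sum_jf_j'.\]

Write isometries as pairs with respect to $T\oplus T^\perp$. The pair $(i,g)$ sends $\lambda_1\mapsto\lambda_2\mapsto-\lambda_1$. The pair $(1,h)$ fixes $\lambda_1,\lambda_2$ and sends $\phi_0,\phi_1,\phi_2$ to $\phi_0',\phi_2',\phi_1'$ modulo $L_0$. The pair $(1,g)$ fixes $\eta_1,\eta_2$, and $(i,h)$ sends $\eta_1\mapsto\eta_2\mapsto-\eta_1$. Hence
\begin{equation}\label{eq:pres}
(i,g)\text{ and }(1,h)\text{ preserve }L_2,\qquad(1,g)\text{ and }(i,h)\text{ preserve }L_3.
\end{equation}

\begin{lemma}\label{lem:lattice}
The lattice $L$ is the orthogonal complement of a primitive copy of $E_8(-2)$ in the K3 lattice $H$. No vector of norm $-2$ in $H$ is orthogonal to both $T$ and $e$.
\end{lemma}

\begin{proof}
The pairs $\{t_1,\lambda_1\}$, $\{t_2,\lambda_2\}$, $\{\kappa,\kappa'\}$ span mutually orthogonal unimodular planes in $L_2$. Let $V$ be their sum, so that $L_2=V\oplus V^\perp$. Put
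\[\psi_0=\phi_0-\kappa+t_1,\qquad\psi_j=\phi_j-\kappa+t_1+t_2\quad(j=1,2).\]
For all $j,l$, the pairings $(\phi_j,\phi_l)$ and $(\kappa,\phi_l)$ are even, while $(\phi_j,\phi_l')$ and $(\kappa,\phi_l')$ are odd. Also $(\phi_j,\lambda_1)=-1$, and $(\phi_j,\lambda_2)=0,1,-1$ for $j=0,1,2$. It follows that $\psi_j\in2L_2^*$. The norms of the $\psi_j$ are $0,8,8$.

The $\Z_2$-span of $V$ and the $(i,g)$-orbits of the $\psi_j$ is stable under $(i,g)$. It contains the $\phi_j$, the vectors $\phi_j\pm g^2\phi_j$, and $\sum_jr_j'=2\lambda_1+2\lambda_2-t_1-t_2$. So it contains every generator of $L_2$. Projecting these orbits to $V^\perp$ changes their members by elements of $2V$. Thus $V^\perp(\frac12)$ is even. It has rank $8$, so it is unimodular because $\disc L=2^8$. Hence $L^*/L\cong(\Z/2)^8$, and all norms in $L^*$ are integers. An indefinite even $2$-elementary lattice is determined by these data and its signature \cite[Theorem 3.6.2]{Nik2}. So $L$ is isometric to the invariant lattice of a symplectic involution, which proves the first claim.

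Suppose that $v+v'\in H$ has norm $-2$ and is orthogonal to $T$ and $e$, where $v\in L^*$ and $v'\in E_8(-2)^*$. Then $v'=0$ or $v^2=-1$. Taking $y=v$ or $y=2v$, we obtain $y\in L$, orthogonal to $T$ and $e$, such that
\begin{equation}\label{eq:bad}
y^2=-2,\qquad\text{or}\qquad y^2=-4\ \text{ and }\ (y,L)\subset2\Z.
\end{equation}
The lattice $L\cap T^\perp$ is generated by $L_0\cap T^\perp$, the $\phi_j,\phi_j'$ and $\frac12\sum_j(r_j+r_j')$. Write $y=y_f+y_r$, where $y_f=\frac12\sum_j(\alpha_jf_j+\alpha_j'f_j')$ and $y_r$ lies in the span of the $r_j,r_j'$. The $\alpha_j,\alpha_j'$ are integers with $\alpha_0'=-\alpha_0$, and
\[y_f^2=-2\alpha_0^2-2\sum_{j=1,2}(\alpha_j^2+\alpha_j\alpha_j'+\alpha_j'^2).\]
In particular $y_f^2$ and $y_r^2$ are both even.

If $y_f=0$, then $y\in D_6^*(-4)$. So \eqref{eq:bad} forces $y=\pm r_j$ or $\pm r_j'$, and then $(y,\lambda_1)$ is odd.

Suppose that $y_r=0$. The pairs of vectors $r_l,r_l'$ occurring in $\phi_0,\phi_1',\phi_2,\phi_0',\phi_1,\phi_2'$ are the consecutive edges of a hexagon. A set of edges whose boundary modulo $2$ is empty or is the whole vertex set must be a union of perfect matchings. Hence $\alpha_0\equiv\alpha_1\equiv\alpha_2$ and $\alpha_0'\equiv\alpha_1'\equiv\alpha_2'$ modulo $2$. This gives $y^2\le-6$.

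In the remaining case $y_f^2=y_r^2=-2$. Then exactly one pair $(\alpha_j,\alpha_j')$ is non-zero, and it has an odd entry. Since $(y,\kappa')\equiv\sum_j\alpha_j$ and $(y,\kappa)\equiv\sum_j\alpha_j'$ modulo $2$, one of these pairings is odd. Each case contradicts \eqref{eq:bad}.
\end{proof}

By Lemma \ref{lem:lattice} and the surjectivity of the period map, there is a singular K3 surface $Z$ with cohomology lattice $H$, transcendental lattice $T$ and ample class $e$. Its CM field is $K=\Q(i)$, acting on $T$ as above. Like every singular K3 surface, it is defined over $\overline\Q$. Smooth octic models of discriminant $36$ appear in Degtyarev's classification \cite{Deg}, which we do not need.

\begin{proposition}\label{prop:octic}
Let $c$ be prime to $6$ and divisible by $65$. Then $Z$ has a model $X$ over $k_c$ with $B(X)\supset\Z/2\times(\Z/c)^2$.
\end{proposition}

\begin{proof}
The group $\mu_4=\mu_K$ maps isomorphically onto $\hU/\hU(n)$ for $n=3,4,5$. For $u\in\hU$, define $\xi(u)=(\alpha,\beta)\in(\Z/4)^2$ by $u\equiv i^\alpha\pmod4$ and $u\equiv i^\beta\pmod3$. Let $u$ act on $L\otimes\A_f$ by $(u,g^\alpha h^\beta)$. Elements of $\ker\xi$ map $\widehat L^*$ into $\widehat T$ under $u-1$, since $6T^*=T$. Together with \eqref{eq:pres}, this shows that the action preserves $\widehat L$, and that its effect on $L^*/L$ depends only on $\xi(u)$.

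Put $x=\frac12(\lambda_1+\lambda_2)$, so that $x_T=\frac14(t_1+t_2)\notin T_2^*$. We have $(i,g)x=x-\lambda_1$ and $(1,h)x=x$. Also $(u-1)x_T\in T_2$ for $u\equiv1\pmod4$. Thus $\hU$ fixes $x$ modulo $L_2$.

The group $\mathrm O(E_8(-2))$ maps onto the orthogonal group $\mathrm O_8^+(\mathbf F_2)$ of its discriminant form, with kernel $\{\pm1\}$. So each $u\in\hU$ extends in exactly two ways to an isometry of $\widehat H$ that preserves $E_8(-2)$. These isometries form a central extension $\widetilde U$ of $\hU$ by $\{\pm1\}$, pulled back along $\xi$ from a central extension of $(\Z/4)^2$. The group $\widetilde U$ preserves $N$, fixes $e$, and fixes $x$ modulo $H_2$.

Since $\hU=\mu_4\times\hU(5)$, the map $\rec$ has a unique lift $\rho:\Gamma_K\to\hU(5)$. The obstruction to lifting $\rho$ to $\widetilde U$ is a class $o\in\mathrm H^2(K,\{\pm1\})=(\Br K)[2]$. We claim that $o$ vanishes over $k_c$. Let $v$ be a place of $K$ above a prime $p$.
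\begin{itemize}
\item If $p>5$, then $\xi\circ\rho$ is unramified at $v$, so $o_v=0$.
\item If $p\in\{2,3\}$, then $\rho$ is given on $K_v^\times$ by $s\mapsto s/\bar s\in U_p$. So $\xi\circ\rho$ takes values in one factor $\Z/4$, and it kills $-1$. A character of $K_v^\times$ of finite order that kills $-1$ is the square of a character of finite order. Hence $\xi\circ\rho$ lifts locally to $\Z/8$. A central extension of $\Z/4$ by $\{\pm1\}$ is either split or $\Z/8$, so $o_v=0$.
\item If $p=5$, the inertia group of $v$ in $k_c/K$ contains the image of $-1\in U_5$. This image is non-trivial because $65\mid c$. So the local degree of $k_c/K$ at $v$ is even, and $o_v$ vanishes over $k_c$.
\end{itemize}
The claim follows from the Hasse principle for the Brauer group.

We obtain a lift $\tilde\rho:\Gamma_{k_c}\to\widetilde U$ of $\rho$. Proposition \ref{prop:descent} gives a model $X/k_c$ with this representation. We have $\rho(\Gamma_{k_c})\subset\mu_4\hU(c)\cap\hU(5)=\hU(c)$. Now apply Lemma \ref{lem:lift} to $x$ and to $c^{-1}T$.
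\end{proof}

\section{Optimal uniform bounds for singular abelian and K3 surfaces}

\begin{theorem}\label{thm:explicit}
Let $X$ be a singular K3 or abelian surface over a number field $k$ of degree at most $d$. Then $\#B(X)\le250\,d^2(\log\log(7d)+3)$. If $K\not\subset k$, then $\#B(X)\le99\,d^2$.
\end{theorem}

\begin{proof}
Suppose that $K\not\subset k$. By \eqref{eq:prod} and Proposition \ref{prop:eps}, $\#B(X)\le d^2w_K^2\prod_{p\le7}\varepsilon_p$. The coefficient of $d^2$ is at most $16\cdot2\cdot\frac{25}{16}=50$ for $\Q(i)$, and at most $36\cdot\frac{49}{36}=49$ for $\Q(\zeta_3)$. For the other fields it is at most $4\cdot4\cdot\frac94\cdot\frac{25}{16}\cdot\frac74<99$.

If $K\subset k$, then \eqref{eq:main} and Lemma \ref{lem:uniform} give $\#B(X)\le\frac{57}4w_K\theta_Kd^2\ell(d)$. Finally, $w_K\theta_K\le\frac{35}2$ for every $K$.
\end{proof}

\begin{theorem}\label{thm:exact}
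There is an effectively computable $d_0$ such that, for every $d\ge d_0$, the maximum of $\#B(X)$ over number fields of degree at most $d$ is $a(d)^2$ for singular K3 surfaces that are geometrically Kummer, and is $2b(d)^2$ both for singular K3 surfaces and for singular abelian surfaces.
\end{theorem}

\begin{proof}
For large $d$, Lemma \ref{lem:ab} allows us to apply Proposition \ref{prop:twist} with $K=\Q(\zeta_3)$ and $c=a(d)$. It also allows us to apply Propositions \ref{prop:twist} and \ref{prop:octic} with $K=\Q(i)$ and $c=b(d)$. By \eqref{eq:kc}, the fields $k_c$ have degree at most $d$. This gives the three lower bounds.

For large $d$ we also have $4.5\,d^2\log\log d<a(d)^2<2b(d)^2$. To prove the upper bounds, it is therefore enough to consider singular surfaces $X/k$ with $[k:\Q]\le d$ and
\begin{equation}\label{eq:large}
\#B(X)>4.5\,d^2\log\log d.
\end{equation}
For large $d$, Theorem \ref{thm:explicit} gives $K\subset k$. By \eqref{eq:main} and the second bound of Lemma \ref{lem:uniform}, the primes dividing $\Delta_K$ are bounded by an effective absolute constant. So $K$ lies in an effectively computable finite set. Then \eqref{eq:main}, \eqref{eq:fixed} and Lemma \ref{lem:const} show that $K$ is $\Q(\zeta_3)$ or $\Q(i)$.

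Let $q\in\{2,3\}$ be the ramified prime. If $\varepsilon_q\le D_q/4$, the first inequality in \eqref{eq:main} gives $\#B(X)\le(C+o(1))d^2\log\log d$, with $C=\frac34C_3$ or $C=\frac12C_4$. This contradicts \eqref{eq:large}. So $\varepsilon_q>D_q/4$, and Lemma \ref{lem:local} gives $\#B_q\le\Nm\fa_q=D_q/q$.

Write $\prod_{p\ne q}\Nm\fa_p=c^2$. By Lemma \ref{lem:local}(2) and \eqref{eq:index}, $c$ is an integer prime to $q$ with $\Phi_K(c)\le w_Kd/2$. Hence $\#B(X)\le c^2\le a(d)^2$ if $K=\Q(\zeta_3)$, and $\#B(X)\le2c^2\le2b(d)^2$ if $K=\Q(i)$.

In the latter case $\varepsilon_2>1$ and $\#B_2\le2$. This forces $B_2\ne0$ and $n_2=1$. Since $U_2$ is a pro-$2$ group, $n_2=1$ implies $U_2\subset G$. By Proposition \ref{prop:kum}, $X$ is then not geometrically Kummer. This proves the three upper bounds. Every threshold used above is effective.
\end{proof}

\end{document}
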